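\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Multisingularities of Laurent polynomials\\ and the divisor of a single function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\ve{{\varepsilon}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Kazarian and Lando determined the residual polynomials of all
multisingularities for maps of curves with isolated singularities.
We give a short proof of their formulas. The zeroes of a Laurent
polynomial in the standard unfolding satisfy a single monomial relation
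$g=1$, and the class of each multisingularity stratum can be read off
from the poles of~$g$, which are coordinate subspaces.
\end{abstract}

\section{Introduction}

V.~I.~Arnold~\cite{Ar} counted generic Laurent polynomials with given
critical values by comparing weights of quasihomogeneous coordinates.
Kazarian and Lando~\cite{KL07} went on to Laurent polynomials with one
degenerate critical value. They computed the classes of all
multisingularity strata in the versal unfoldings of the singularities
$A_{k-1}$ (polynomials) and $I_{k,\ell}$ (Laurent polynomials). These
classes determine the residual polynomials for all generic families of
maps of curves with isolated singularities. In this note we reprove both
formulas, stated below as Theorems~\ref{thA} and~\ref{thI}.

The difficulty lies in the case $I_{k,\ell}$, where the domain
$xy=\ve$ of the function can degenerate. The proof in~\cite{KL07} cuts a
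stratum by the hyperplane $\ve=0$. It needs the list of components of this
section, including those where a multiple zero falls into the node. It
also needs their intersection multiplicities, and the classes of
auxiliary strata with a distinguished point. The later recursion of
Kazarian, Lando and Zvonkine~\cite{KLZ}, which allows any number of
poles, also rests on finding boundary components of strata and their
multiplicities.

Our proof needs none of these data. We keep from~\cite{KL07} the idea of
using the locus $\ve=0$, but consider it in the space of tuples of points
on the curve. There it is a union of coordinate subspaces, and the stratum
lifts to the hypersurface $g=1$ for a Laurent monomial~$g$. We replace this
hypersurface by the equivalent divisor $g=\infty$, whose multiplicities
are exponents of the monomial. We never have to find out how the stratum
behaves when zeroes approach the node. A two-line identity for power
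series then gives the formula of~\cite{KL07}.

Parametrizing strata by roots is a classical device for ordinary
polynomials; see~\cite{LZ,FNR}. Our treatment of $A_{k-1}$ is this
standard argument and is close to the one in~\cite{KL07}. The
intermediate formula for Laurent polynomials, Proposition~\ref{pdeg}, is
equivalent to a formula of Shadrin, Shapiro and Vainshtein for double
Hurwitz numbers~\cite[Corollary~2.2]{SSV}, which simplified an earlier one
of Goulden, Jackson and Vakil~\cite{GJV}. In~\cite{SSV} it is deduced from
a wall-crossing theorem proved with admissible covers; a tropical proof of
wall-crossing is given in~\cite{CJM}. We use none of these results. Our
contribution is the direct proof of the proposition and the passage from
it to Theorem~\ref{thI}. This passage also supplies a link between the
formulas of~\cite{KL07} and known formulas for Hurwitz numbers, which was
left unexplained there.

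\section{Laurent polynomials with zeroes of prescribed orders}

\subsection{Standard unfoldings and their strata}

The base $B$ of the standard unfolding of $A_{k-1}$, $k\ge2$, is the space
of polynomials
\begin{equation}\label{A}
F=x^k+a_2x^{k-2}+\dots+a_k .
\end{equation}
For $I_{k,\ell}$, $k,\ell\ge1$, the base has coordinates $\ve,a_i,c,b_j$
and parametrizes the functions
\begin{equation}\label{I}
F=x^k+a_1x^{k-1}+\dots+a_{k-1}x+c+b_{\ell-1}y+\dots+b_1y^{\ell-1}+y^\ell
\end{equation}
on the curves $xy=\ve$. Let $d$ be the degree of the map $F$, so that
$d=k$ in the first case and $d=k+\ell$ in the second. Both families carry
an action of $\C^*$. In~\eqref{A}, the variables $x,a_i$ have weights
$1,i$. In~\eqref{I}, the variables $x,y,\ve,a_i,c,b_j$ have weights
$\ell,k,d,i\ell,k\ell,jk$, respectively.

The target of either unfolding is the space $Y=B\times\C$ of pairs
$(F,w)$. Its rational equivariant cohomology ring is $\Q[\tau]$, where
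$\tau$ is the first Chern class of the representation of weight~$1$. The
\emph{multisingularity stratum} $A_{m_1,\dots,m_r}(Y)$ is the closure of
the set of pairs such that all zeroes of $F-w$ are smooth points of the
curve and the multiple ones have orders $m_1+1,\dots,m_r+1$. The series to
be computed is
\begin{equation}\label{N}
\cN=\sum[A_{m_1,\dots,m_r}(Y)]\,t_{m_1}\cdots t_{m_r},
\end{equation}
with the sum taken over unordered tuples of positive integers, $r\ge0$.

It is convenient to record the simple zeroes as well. For a partition
$\mu=(\mu_1,\dots,\mu_n)$ of~$d$, we say that $F$ has \emph{type}~$\mu$ if
its zeroes are smooth points of the curve and have orders
$\mu_1,\dots,\mu_n$. Let $\Sigma_\mu\subset B$ be the closure of the set
of such functions. The change of coordinates $(F,w)\mapsto(F-w,w)$
identifies the nonempty strata in~$Y$ with the products
$\Sigma_\mu\times\C$, where $\mu=(m_1+1,\dots,m_r+1,1,\dots,1)$. Hence
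\begin{equation}\label{Nmu}
\cN=\sum_{\mu\vdash d}[\Sigma_\mu]\,t_{\mu_1-1}\cdots t_{\mu_n-1},
\qquad t_0=1 .
\end{equation}
We write $|\Aut\mu|$ for the number of permutations of the indices
$1,\dots,n$ that preserve the tuple~$\mu$.

\subsection{The degrees of the strata}

Let $\C^*$ act on a vector space $E$ with positive weights, and let $e(E)$
be their product. By a \emph{cone} we mean a closed invariant subvariety
$K\subset E$ of pure positive dimension. Its \emph{degree} is the integral
of $\tau^{\dim K-1}$ over the orbifold $(K\setminus\{0\})/\C^*$. The degree
determines the equivariant class:
\begin{equation}\label{class}
[K]=e(E)\,\deg K\cdot\tau^{\codim K}.
\end{equation}
We extend the degree to cycles by linearity and use three standard rules.
\begin{itemize}
\item[(a)] A coordinate subspace $L$ has degree $1/e(L)$.
\item[(b)] If a finite equivariant surjection $K\to K'$ is generically
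$\delta$-to-one over each component, then $\deg K=\delta\deg K'$.
\item[(c)] The divisor of a nonzero invariant rational function on an
irreducible cone has degree~$0$.
\end{itemize}
The last two are the projection formula and the invariance of intersection
numbers under rational equivalence; see~\cite[Chapters~1 and~2]{Fu} and,
for the equivariant setting,~\cite{EG}.

For $S\subset\{1,\dots,n\}$, put $\mu_S=\sum_{i\in S}\mu_i$.

\begin{proposition}\label{pdeg}
In the unfolding of $I_{k,\ell}$, for every partition
$\mu=(\mu_1,\dots,\mu_n)$ of $k+\ell$,
\[
\deg\Sigma_\mu=\frac1{|\Aut\mu|}\sum_{S:\ \mu_S>k}
\frac{\mu_S-k}{\ell^{|S|}\,k^{n-|S|}} .
\]
\end{proposition}

For example, let $k=\ell=2$, so that $e(B)=64$. The partitions $(3,1)$
and $(2,2)$ give degrees $3/4$ and $1/4$. Thus $[A_2(Y)]=48\tau^2$ and
$[A_{1,1}(Y)]=16\tau^2$.

\begin{remark}
Multiplying the right-hand side by $|\Aut\mu|\,n!\,(k\ell)^{n-1}$ gives
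the expression of~\cite{SSV} for the genus~$0$ double Hurwitz number with
numbered poles of orders $k,\ell$ and numbered zeroes of orders~$\mu_i$.
\end{remark}

\section{Universal expressions}

\subsection{Residual polynomials}\label{sres}

We recall the setting of~\cite{KL04,KL07}; it is needed only for
Corollary~\ref{cor}. Let $p:X\to B$ be a family of nodal curves, let
$q:Y\to B$ be a family of smooth curves, and let $f:X\to Y$ be a generic
proper map over~$B$ with isolated singularities on the fibers. Put
\[
\psi=f^*c_1(Y)-p^*c_1(B),\qquad \nu=c_1(X)-p^*c_1(B),
\]
and let $\nu_1,\nu_2$ be the Chern roots of the normal bundle to the locus
of nodes, the product $\nu_1\nu_2$ standing for the class of this locus.
The existence theorem for residual polynomials~\cite{Ka,KL04} provides a
series $\cR$ in $t_1,t_2,\dots$, independent of the family, with
coefficients in $\Q[\psi,\nu,\nu_1,\nu_2]/(\nu\nu_1,\nu\nu_2)$, such that
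the series~\eqref{N} of the family is
\begin{equation}\label{exp}
\cN=\exp f_*\cR .
\end{equation}
For the standard unfoldings this holds in equivariant cohomology. Because
$\nu\nu_1=\nu\nu_2=0$, we have $\cR=\cR_A+\cR_I-\cR_0$, where
\[
\cR_A=\cR|_{\nu_1=\nu_2=0},\qquad \cR_I=\cR|_{\nu=0},\qquad
\cR_0=\cR_A|_{\nu=0}.
\]
So $\cR$ is known once $\cR_A$ and $\cR_I$ are.

\subsection{The generating functions}

Define $P_j$ and $Q_j$ by the expansions
\[
\sum_{j\ge0}P_jh^j=\exp\Bigl(\frac1\nu\sum_{m\ge1}t_mh^{m+1}\Bigr),
\qquad
\sum_{j\ge0}Q_jh^j=\frac1{1-zh}\sum_{j\ge0}P_jh^j,
\]
and set
\[
\cN_A(\psi,\nu)=\sum_{j\ge0}P_j\prod_{i=0}^{j-1}(\psi-i\nu),\qquad
\cM_A(\psi,\nu;z)=\sum_{j\ge0}Q_j\prod_{i=1}^{j}(\psi-i\nu).
\]
The dependence on $t_1,t_2,\dots$ is omitted from the notation.

\begin{theorem}[\cite{KL07}]\label{thA}
For the unfolding of $A_{k-1}$ we have $\cN=\cN_A(k\tau,\tau)$.
\end{theorem}

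Let $\cN'_I=\cN_A(\psi,\nu_1)\,\cN_A(\psi,\nu_2)$, and let $\cN''_I$ be
the image of
\[
\psi z\,\cM_A(\psi,\nu_1;z)\,\cM_A(\psi,\nu_2;z)
\]
under the linear map $z^m\mapsto(m+1)t_m$.

\begin{theorem}[\cite{KL07}]\label{thI}
For all $k,\ell\ge1$, the series $\cN$ of the unfolding of $I_{k,\ell}$ is
the value of $\cN'_I+\cN''_I$ at $\psi=k\ell\tau$, $\nu_1=k\tau$,
$\nu_2=\ell\tau$.
\end{theorem}

\begin{corollary}[\cite{KL07}]\label{cor}
The residual polynomials are given by
\[
\cR_A=\frac\nu\psi\log\cN_A,\qquad
\cR_I=\frac{\nu_1\nu_2}{\psi(\nu_1+\nu_2)}\log(\cN'_I+\cN''_I).
\]
\end{corollary}

Indeed, in a standard unfolding $f_*$ is multiplication by~$d$. For
$A_{k-1}$ we have $(\psi,\nu,\nu_1,\nu_2)=(k\tau,\tau,0,0)$ and
$d=\psi/\nu$. For $I_{k,\ell}$ these classes are
$(k\ell\tau,0,k\tau,\ell\tau)$, and $d=\psi(\nu_1+\nu_2)/(\nu_1\nu_2)$.
By~\eqref{exp} and the two theorems, the stated formulas hold after these
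substitutions. They therefore hold identically, because the points
$(k\tau,\tau)$ and $(k\ell\tau,k\tau,\ell\tau)$ are Zariski dense in
$\C^2$ and $\C^3$, respectively.

\section{Proofs}

On both sides of each theorem, the coefficient of $t_{m_1}\cdots t_{m_r}$
is homogeneous of degree $m_1+\dots+m_r$ in~$\tau$. We may therefore set
$\tau=1$. Write $[h^j]$ for the coefficient of $h^j$, and put
\[
T=h+t_1h^2+t_2h^3+\dots .
\]
If $\psi=k\nu$ with $k$ a positive integer, then
$\prod_{i=0}^{j-1}(\psi-i\nu)=k!\,\nu^k\,[h^{k-j}]e^{h/\nu}$ for all
$j\ge0$. In this case the definitions of $\cN_A$ and $\cM_A$ read
\begin{equation}\label{coef}
\cN_A=k!\,\nu^k\,[h^k]\,e^{T/\nu},\qquad
\psi\cM_A=k!\,\nu^k\,[h^{k-1}]\,\frac{e^{T/\nu}}{1-zh}.
\end{equation}

\subsection{Proof of Theorem~\ref{thA}}

Translations of $x$ identify the space of all monic polynomials of
degree~$k$ with $B\times\C$, equivariantly and preserving types. So we may
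compute $[\Sigma_\mu]$ in this space, whose weights have product~$k!$. The
stratum is the image of the finite map
$(x_1,\dots,x_n)\mapsto\prod(x+x_i)^{\mu_i}$, which is generically
$|\Aut\mu|$-to-one. By (a), (b) and~\eqref{class}, its class is
$k!/|\Aut\mu|$. Hence~\eqref{Nmu} gives $\cN=k!\,[h^k]e^T$, which is
$\cN_A(k,1)$ by~\eqref{coef}. \qed

\subsection{Proof of Proposition~\ref{pdeg}}

Consider the cone of $n$-tuples of points on the curves $xy=\ve$, and a
rational function on it:
\[
W=\{x_1y_1=\dots=x_ny_n=\ve\}\subset\C^{2n+1},\qquad
g=\ve^{-\ell}\prod_i x_i^{\mu_i}.
\]
Here $x_i,y_i,\ve$ have weights $\ell,k,d$, so $g$ is invariant. The part
$\ve\ne0$ of $W$ is a torus with coordinates $x_1,\dots,x_n,\ve$. In this
torus $g-1$ vanishes to first order along a hypersurface $Z^\circ$, which
is an unramified covering of the torus with coordinates $x_1,\dots,x_n$.
Let $Z$ be the closure of $Z^\circ$ in~$W$.

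\medskip
\emph{The degree of $Z$.}
The part $\ve=0$ of $W$ is the union of the coordinate subspaces $L_S$,
$S\subset\{1,\dots,n\}$, where $L_S$ has coordinates $x_i$ for $i\in S$ and
$y_i$ for $i\notin S$. Together with $\ve$, these are local coordinates on
$W$ at a generic point of $L_S$. In particular, the torus is dense and $W$
is irreducible. In these coordinates,
\[
g=\ve^{\,k-\mu_S}\prod_{i\in S}x_i^{\mu_i}\prod_{i\notin S}y_i^{-\mu_i}.
\]
If $\mu_S>k$, then $g-1$ has a pole of order $\mu_S-k$ along $L_S$.
Otherwise $g|_{L_S}$ is zero or a nonconstant monomial, so $g-1$ has
order~$0$ along $L_S$. Thus
\[
\dv(g-1)=Z-\sum_{S:\ \mu_S>k}(\mu_S-k)\,L_S,
\]
and (a) and (c) give
\[
\deg Z=\sum_{S:\ \mu_S>k}\frac{\mu_S-k}{\ell^{|S|}\,k^{n-|S|}} .
\]

\medskip
\emph{The map from $Z$ onto the stratum.}
If $xy=x_iy_i=\ve\ne0$, then $x+x_i=x_i(y+y_i)/y$, and so
\[
x^{-\ell}\prod_i(x+x_i)^{\mu_i}=g\cdot y^{-k}\prod_i(y+y_i)^{\mu_i}.
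\]
This function has extreme terms $x^k$ and $gy^\ell$. It therefore belongs
to the family~\eqref{I} exactly when $g=1$. Its coefficients $a_j,c$ are
then polynomials in the $x_i$, and its coefficients $b_j$ are polynomials
in the $y_i$. Together with $\ve$, these polynomials define an equivariant
morphism $\rho:Z\to B$.

The morphism $\rho$ is finite. Indeed, after replacing $xy$ by $\ve$, the
expressions $x^\ell F$ and $y^kF$ become monic polynomials in $x$ and in
$y$, respectively, with coefficients regular on~$B$, and $-x_i$ and $-y_i$
are their roots.

The points of $Z^\circ$ with distinct $x_i$ are dense in~$Z$. Their images
are exactly the functions of type~$\mu$ with $\ve\ne0$. Each such function
has $|\Aut\mu|$ preimages, one for each numbering of its zeroes compatible
with their orders. A function of type~$\mu$ with $\ve=0$ is a limit of
these functions: it has $c\ne0$ and equals $F(x,0)F(0,y)/c$, and the same
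expression on the curve $xy=\ve$ is a member of~\eqref{I} of type~$\mu$
for small~$\ve$. Hence $\rho(Z)=\Sigma_\mu$, and (b) gives
$\deg\Sigma_\mu=\deg Z/|\Aut\mu|$. \qed

\subsection{Proof of Theorem~\ref{thI}}

Put
\[
U=e^{T/\ell}=\sum u_ih^i,\qquad V=e^{T/k}=\sum v_jh^j,\qquad
C=k!\,\ell!\,k^{\ell-1}\ell^{k-1}.
\]
The product of the weights of $B$ is $e(B)=dC$. Substitute~\eqref{class}
and Proposition~\ref{pdeg} into~\eqref{Nmu}. Summing over partitions with
weight $1/|\Aut\mu|$ is the same as summing over ordered tuples with weight
$1/n!$. The choice of a subset $S$ of given size turns this weight into
$1/(|S|!\,(n-|S|)!)$. So for fixed $s=\mu_S-k$ the sum factors: the parts
in $S$ contribute $u_{k+s}$, and the other parts contribute $v_{\ell-s}$.
Therefore
\begin{equation}\label{sum}
\cN=dC\sum_{s=1}^{\ell}s\,u_{k+s}v_{\ell-s}.
\end{equation}

Now write $U=U_-+U_+$ and $V=V_-+V_+$, where $U_-=\sum_{i<k}u_ih^i$ and
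$V_-=\sum_{j<\ell}v_jh^j$, and let a dot denote differentiation in~$h$. At
$\psi=k\ell$, $\nu_1=k$, $\nu_2=\ell$, formulas~\eqref{coef} give
\[
\cN'_I=C\,k\ell\,u_kv_\ell,\qquad
\psi z\,\cM_A(\psi,\nu_1;z)\,\cM_A(\psi,\nu_2;z)
=C\sum_{i<k,\ j<\ell}u_iv_j\,z^{d-1-i-j}.
\]
Since $(m+1)t_m=[h^m]\dot T$, the second equality yields
$\cN''_I=C\,[h^{d-1}]\,\dot T\,U_-V_-$. From $\dot TU=\ell\dot U$ and
$\dot TV=k\dot V$ we get
\[
\dot T\,U_-V_-=\dot T\,(UV_--U_+V+U_+V_+)
\equiv\ell\,\dot UV_--k\,U_+\dot V \pmod{h^d}.
\]
Take the coefficient of $h^{d-1}$. The term $\ell\,\dot UV_-$ contributes
$\ell(k+s)u_{k+s}v_{\ell-s}$ for $1\le s\le\ell$, and $\cN'_I/C$ is the
same expression for $s=0$. The term $k\,U_+\dot V$ contributes
$k(\ell-s)u_{k+s}v_{\ell-s}$ for $0\le s\le\ell$. Hence
\[
\cN'_I+\cN''_I
=C\sum_{s=0}^{\ell}\bigl(\ell(k+s)-k(\ell-s)\bigr)u_{k+s}v_{\ell-s}
=dC\sum_{s=1}^{\ell}s\,u_{k+s}v_{\ell-s},
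\]
which is $\cN$ by~\eqref{sum}. \qed

\end{document}
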